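# The exact peak sidelobe level of the Rudin–Shapiro sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha=1.658967\ldots$ be the real root of $X^3+X^2-2X-4$. Katz and van der Linden showed that the peak sidelobe level of the Rudin–Shapiro sequence of length $2^n$ lies between $(0.382159\ldots-o(1))\alpha^n$ and $(0.660113\ldots)\alpha^n$. We determine it exactly. For every $n\ge40$ it is given by a third-order linear recurrence, and the only positive shift attaining it is the integer nearest to $2^{n+1}/3$. The threshold $40$ is sharp. We also determine the peak crosscorrelation and the periodic analogues of both quantities. For an arbitrary complex Golay seed, we show that the peak correlation divided by $\alpha^n$ converges, and we give a finite formula for the limit.

## 1. Introduction

Identify a finite complex sequence $f$ with the polynomial $\sum_j f_jz^j$, and put
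$$C_{f,g}(s)=\sum_j f_{j+s}\overline{g_j},\qquad \operatorname{PCC}(f,g)=\max_s|C_{f,g}(s)|,\qquad \operatorname{PSL}(f)=\max_{s\ne0}|C_{f,f}(s)|.$$

A *seed* is a pair $(x_0,y_0)$ of nonzero polynomials of degree less than $\ell_0$ such that $C_{x_0,x_0}(0)=C_{y_0,y_0}(0)$ and $C_{x_0,x_0}(s)+C_{y_0,y_0}(s)=0$ for $s\neq0$. The Golay–Rudin–Shapiro recursion is
$$\ell_n=2^n\ell_0,\qquad x_{n+1}=x_n+z^{\ell_n}y_n,\qquad y_{n+1}=x_n-z^{\ell_n}y_n .$$
The seed $x_0=y_0=\ell_0=1$ gives the *Rudin–Shapiro pairs*. We write
$$C_n=C_{x_n,y_n},\qquad D_n=C_{x_n,x_n},\qquad P_n=\operatorname{PCC}(x_n,y_n),\qquad S_n=\operatorname{PSL}(x_n)=\operatorname{PSL}(y_n).$$
One has $S_{n+1}=P_n$; see [5] or (2) below.

Let $\chi(X)=X^3+X^2-2X-4$, with real root $\alpha=1.65896708\ldots$, and set
$$\rho=2\alpha^{-3/2}=0.93599\ldots,\qquad \gamma=\frac{\alpha(\alpha+1)}{\chi'(\alpha)}=0.4607\ldots,\qquad \kappa=\frac{\alpha(\alpha+2)}{\chi'(\alpha)}=0.633990\ldots.$$

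### Previous results

For the Rudin–Shapiro sequences, Høholdt, Jensen and Justesen [4] proved $S_n=O(1.8427^n)$. Allouche, Choi, Denise, Erdélyi and Saffari [1] and Choi [2] showed that the true order is $\alpha^n$. The best bounds I know of are those of Katz and van der Linden [5, Theorems 1.3 and 1.4]:
$$\kappa-O(\rho^n)\ \le\ \frac{P_n}{\alpha^n}=\frac{S_{n+1}}{\alpha^n}\ \le\ 5\alpha^{-3}=1.095107\ldots.$$
The upper bound is attained at $n=3$, but for large $n$ the two sides differ by a factor of about $1.73$. The same authors computed $P_n$ and all shifts attaining it for $n\le50$ [5, Table 3].

For an arbitrary seed they proved [5, Theorem 1.5]
$$P_n\le 9\alpha^{-4}\,(P_0+2S_0/\alpha)\,\alpha^n,\qquad 9\alpha^{-4}=1.188\ldots, \tag{1}$$
together with a lower bound of the same order.

Tarnu [6] later gave a simpler proof of the order of growth and related the periodic autocorrelation to the aperiodic one. His paper closes with conjectures on which shift gives the maximum.

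### New results

Define integers $a_n$ by
$$a_0=a_1=a_2=1,\qquad a_{n+3}=-a_{n+2}+2a_{n+1}+4a_n .$$

**Theorem 1.** *For the Rudin–Shapiro pairs the following hold.*

1. *For every $n\ge39$ we have $\operatorname{PCC}(x_n,y_n)=a_n$. The maximum is attained only at the shift $t_n=((-1)^n-2^n)/3$.*
2. *For every $n\ge40$ we have $\operatorname{PSL}(x_n)=\operatorname{PSL}(y_n)=a_{n-1}$. The maximum is attained only at the shifts $\pm(2^{n+1}+(-1)^n)/3$.*

*Neither threshold can be lowered. In particular,*
$$\lim_{n\to\infty}\frac{\operatorname{PCC}(x_n,y_n)}{\alpha^n}=\kappa=0.633990\ldots,\qquad \lim_{n\to\infty}\frac{\operatorname{PSL}(x_n)}{\alpha^n}=\frac\kappa\alpha=0.382159\ldots.$$

We prove part 1 for all $n\ge51$ by an argument that can be checked with a pocket calculator. The cases $39\le n\le50$ and the failure at $n=38$ are read from [5, Table 3]. This is the only machine computation on which we rely.

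Together with the tables of [5], Theorem 1 gives the peak value and the peak shifts for every $n$. In particular, the positive shift of maximal autocorrelation is unique for all $n\ge3$ and is asymptotic to $2^{n+1}/3$.

**Corollary 2.** *Regard the Rudin–Shapiro sequences $x_n,y_n$ as periodic with period $2^n$. For $n\ge43$, the periodic peak sidelobe level of $x_n$ is $4a_{n-3}$, and the periodic peak crosscorrelation of the pair is $8a_{n-4}$.*

**Theorem 3.** *For any seed, put*
$$\Lambda=\gamma\,\alpha^{-9}\max_{0\le j<\ell_9}\left|C_9(-j)+\frac{\overline{C_9(j)}}{1+\alpha}-\alpha D_9(\ell_9-j)\right| .$$
*Then*
$$\operatorname{PCC}(x_n,y_n)=\operatorname{PSL}(x_{n+1})=\Lambda\,\alpha^n\,(1+O(\rho^n)),$$
*and every shift $s$ with $|C_n(s)|=P_n$ satisfies $s=-\ell_n/3+O(\ell_0)$. Both implied constants are independent of the seed. Moreover,*
$$0.43\max(P_0,S_0)\le\Lambda\le\kappa\,(P_0+2S_0/\alpha),$$
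*with equality on the right for the Rudin–Shapiro seed.*

Thus the optimal asymptotic constant in (1) is $0.633\ldots$ in place of $1.188\ldots$.

### Method

We start from a three-dimensional matrix recursion of the kind used in [1, 2, 6]. The values $C_n(t_n)$ and their asymptotics are known, and they are the source of the lower bound in [5]. What has to be shown is that every other shift gives less.

To do this we index the shifts by compositions of $n$, with one $2\times2$ matrix for each part. We then exhibit a Euclidean norm in which all these matrices, after normalization, contract strongly enough that the one-part composition gives the maximum. For Theorem 3 we also construct an invariant polytope. This technique comes from the theory of the joint spectral radius [3], whose relevance here was pointed out in [6].

## 2. The matrix recursion

Write $\overline{f(z)}=\sum_j\overline{f_j}z^{-j}$, so that $f\overline g=\sum_sC_{f,g}(s)z^s$. The recursion gives
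$$\begin{aligned}
x_{n+1}\overline{x_{n+1}}&=x_n\overline{x_n}+y_n\overline{y_n}+z^{-\ell_n}x_n\overline{y_n}+z^{\ell_n}y_n\overline{x_n},\\
y_{n+1}\overline{y_{n+1}}&=x_n\overline{x_n}+y_n\overline{y_n}-z^{-\ell_n}x_n\overline{y_n}-z^{\ell_n}y_n\overline{x_n},\\
x_{n+1}\overline{y_{n+1}}&=x_n\overline{x_n}-y_n\overline{y_n}-z^{-\ell_n}x_n\overline{y_n}+z^{\ell_n}y_n\overline{x_n}.
\end{aligned}$$
By induction, each $(x_n,y_n)$ satisfies the seed conditions with $\ell_n$ in place of $\ell_0$. Comparing coefficients gives $C_{n+1}(0)=0$ and, for $k>0$,
$$\begin{aligned}
D_{n+1}(k)&=\overline{C_n(\ell_n-k)},\\
C_{n+1}(k)&=2D_n(k)+\overline{C_n(\ell_n-k)},\\
C_{n+1}(-k)&=2\overline{D_n(k)}-C_n(\ell_n-k).
\end{aligned}\tag{2}$$

For $0\le j<\ell_n$ define
$$w_n(j)=\begin{pmatrix}C_n(-j)\\ \overline{C_n(j)}\\ D_n(\ell_n-j)\end{pmatrix},\qquad
A=\begin{pmatrix}0&-1&2\\0&1&2\\1&0&0\end{pmatrix},\qquad
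B=\begin{pmatrix}-1&0&0\\1&0&0\\0&1&0\end{pmatrix}.$$
Since $D_n(k)=0$ for $k\ge\ell_n$, equations (2) give
$$w_{n+1}(\ell_n-j)=A\,\overline{w_n(j)},\qquad w_{n+1}(\ell_n+j)=B\,w_n(j),\qquad w_{n+1}(0)=0. \tag{3}$$

A *path* starts at an index $0\le j_0<\ell_0$. Each step is either $j_{i+1}=\ell_i-j_i$, with letter $A$, or $j_{i+1}=\ell_i+j_i$, with letter $B$. The *word* $W$ of the path is the product of its letters, with the last step on the left.

By (3), $w_n(j_n)$ equals $Ww_0(j_0)$ up to complex conjugation. Tracing (3) backwards shows that every $j$ with $w_n(j)\ne0$ is the end of a path. An $A$-step satisfies
$$j_{i+1}-\ell_{i+1}/3=-(j_i-\ell_i/3). \tag{4}$$

### Blocks

Let $\pi$ be the $2\times3$ matrix of projection onto the first two coordinates. Then $B=J\pi$, where $J(x,y)^T=(-x,x,y)^T$. For $k\ge1$ define the $2\times2$ matrices
$$M_k=\pi A^{k-1}J,\qquad N_k=\alpha^{-k}M_k .$$
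Then
$$\pi\,(A^{k_d-1}B)\cdots(A^{k_1-1}B)=M_{k_d}\cdots M_{k_1}\,\pi. \tag{5}$$

The characteristic polynomial of $A$ is $X^3-X^2-2X+4=-\chi(-X)$. Its product with $X^2+X+2$ is $X^5-X^3+8$. Hence
$$A^5=A^3-8I,\qquad N_{k+5}=\alpha^{-2}N_{k+3}-8\alpha^{-5}N_k,\qquad \alpha^{-2}+8\alpha^{-5}=1. \tag{6}$$
So $N_{k+5}$ is a convex combination of $N_{k+3}$ and $-N_k$.

### Eigenvectors

The roots of $\chi$ are $\alpha,\zeta,\overline\zeta$, where $\zeta\approx-1.329484+0.802255\,i$ and $|\zeta|=\rho\alpha$. For each root $\xi$, the vectors
$$R_\xi=(1,\ \xi-2/\xi,\ -1/\xi)^T,\qquad L_\xi=(1,\ 1/(1+\xi),\ -\xi)$$
are right and left eigenvectors of $A$ with eigenvalue $-\xi$. They satisfy $L_\xi R_\xi=\chi'(\xi)/(\xi(1+\xi))$. Therefore
$$A^k=\sum_\xi\frac{\xi(1+\xi)}{\chi'(\xi)}(-\xi)^kR_\xi L_\xi,\qquad M_k=\sum_\xi(-\xi)^ku_\xi\lambda_\xi, \tag{7}$$
where
$$u_\xi=(1,\ \xi-2/\xi)^T,\qquad \lambda_\xi=\frac{\xi}{\chi'(\xi)}\,(1,\ 1+\xi).$$

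Write $u=u_\alpha$, $\lambda=\lambda_\alpha$ and $\nu=2\lambda_\zeta$. For $v\in\mathbb R^2$, (7) says
$$(-1)^kN_kv=(\lambda v)\,u+\operatorname{Re}\big((\zeta/\alpha)^k(\nu v)\,u_\zeta\big). \tag{8}$$
Numerically,
$$u\approx(1,\ 0.453398)^T,\qquad \lambda\approx(0.173270,\ 0.460720),\qquad u_\zeta\approx(1,\ -0.226699+1.467712\,i)^T,$$
$$|\nu\,(x,y)^T|^2\approx0.39128\,x^2-0.25784\,xy+0.29431\,y^2 .$$
For $\mathbf 1=(1,1)^T$ we have $\lambda\mathbf 1=\kappa$ and $|\nu\mathbf 1|<0.6541$.

## 3. A norm in which every block contracts

Give column vectors in $\mathbb R^2$ the norm
$$\|(x,y)^T\|^2=x^2-0.2\,xy+1.2\,y^2,$$
whose Gram matrix is $G=\begin{pmatrix}1&-0.1\\-0.1&1.2\end{pmatrix}$. The dual norm on row vectors is
$$\|(a,b)\|_*^2=(1.2\,a^2+0.2\,ab+b^2)/1.19 .$$

Let $f_k=\|N_k\mathbf 1\|$. Let $c_k$ be the operator norm of $N_k$, and let $h_k$ be the larger of the dual norms of its two rows. These numbers control the first block, a middle block and the last block of a product, respectively.

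**Lemma 4.** *Let $\theta=0.9895$ and $k^*=\min(k,50)$. For every $k\ge1$,*
$$f_k\le1.243\,\theta^{k^*},\qquad c_k\le\theta^{k^*},\qquad h_k\le0.841\,\theta^{k^*}.$$

*Proof.* The squared operator norm of $M_k$ is
$$\tfrac12\Big(T_k+\sqrt{T_k^2-4(\det M_k)^2}\Big),\qquad T_k=\operatorname{tr}(G^{-1}M_k^TGM_k).$$
Let $H_k$ be the larger value of $1.2a^2+0.2ab+b^2$ over the rows $(a,b)$ of $M_k$, so that $h_k=\alpha^{-k}\sqrt{H_k/1.19}$.

The table lists $M_k$ row by row. It can be generated from $M_{k+3}=M_{k+2}+2M_{k+1}-4M_k$. The last three columns are upper bounds, and all other entries are exact.

| $k$ | $M_k$ | $\Vert M_k\mathbf 1\Vert^2$ | $1.19\,T_k$ | $H_k$ | $f_k$ | $c_k$ | $h_k$ |
|---|---|---|---|---|---|---|---|
| 1 | $(-1,0;\ 1,0)$ | 2.4 | 2.88 | 1.2 | 0.934 | 0.938 | 0.606 |
| 2 | $(-1,2;\ 1,2)$ | 11.2 | 10.96 | 5.6 | 1.2161 | 0.954 | 0.789 |
| 3 | $(-3,-2;\ -1,2)$ | 27.2 | 21.92 | 16 | 1.143 | 0.813 | 0.804 |
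| 4 | $(-1,2;\ -3,6)$ | 11.2 | 53.76 | 43.2 | 0.442 | 0.888 | 0.796 |
| 5 | $(-3,-10;\ -9,2)$ | 209.6 | 229.76 | 116.8 | 1.153 | 0.823 | 0.789 |
| 6 | $(7,2;\ -11,6)$ | 120 | 282.88 | 168 | 0.526 | 0.710 | 0.570 |
| 7 | $(5,-26;\ -17,-14)$ | 1464 | 1328.64 | 680 | 1.107 | 0.808 | 0.692 |
| 8 | $(31,18;\ -3,-10)$ | 2731.2 | 1794.56 | 1588.8 | 0.911 | 0.667 | 0.637 |
| 9 | $(13,-42;\ 7,-62)$ | 4152 | 5916.16 | 3816 | 0.678 | 0.737 | 0.595 |
| 10 | $(55,98;\ 69,-26)$ | 24312 | 21040.64 | 14312 | 0.988 | 0.699 | 0.695 |
| 11 | $(-43,-58;\ 95,-110)$ | 10168 | 30809.6 | 20840 | 0.385 | 0.552 | 0.506 |
| 12 | $(15,306;\ 205,86)$ | 185976 | 161164.8 | 94824 | 0.993 | 0.714 | 0.650 |

**The range $1\le k\le7$.** The claim follows from the table, because $\theta,\ldots,\theta^7$ exceed $0.989$, $0.979$, $0.968$, $0.958$, $0.948$, $0.938$, $0.928$, respectively.

**The range $8\le k\le18$.** Each of $f_k,c_k,h_k$ is a seminorm evaluated at $N_k$. By (6), a bound that holds for five consecutive indices holds for all later ones. Rows 8 to 12 therefore give
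$$f_k\le0.993,\qquad c_k\le0.737,\qquad h_k\le0.695\qquad(k\ge8).$$
This suffices, since $\theta^{18}>0.8269$ and $0.841\cdot0.8269>0.695$.

**The range $k\ge19$.** We use (8) and the four estimates
$$\|u\|\le1.0752,\qquad\|\lambda\|_*\le0.4713,\qquad|\nu v|\le0.653\,\|v\|,\qquad\|\operatorname{Re}(\omega u_\zeta)\|\le1.663\,|\omega|, \tag{9}$$
where $v\in\mathbb R^2$ and $\omega\in\mathbb C$. The first two are direct evaluations. For the other two, put $v=(x,y)^T$ and $\omega=s+it$. Then
$$\begin{aligned}
0.653^2\|v\|^2-|\nu v|^2&\approx0.03513\,x^2+0.17256\,xy+0.21738\,y^2,\\
1.663^2|\omega|^2-\|\operatorname{Re}(\omega u_\zeta)\|^2&\approx1.65856\,s^2-1.09209\,st+0.18056\,t^2,
\end{aligned}$$
with each coefficient correct to within $2\cdot10^{-5}$. The discriminants are less than $-0.0007$ and $-0.004$, so both forms are positive definite. This proves (9).

From (8) and (9) we obtain, for $k\ge19$,
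$$f_k\le0.682+1.088\rho^k,\qquad c_k\le0.507+1.086\rho^k,\qquad h_k\le0.4713+0.653\rho^k. \tag{10}$$
The bound for $h_k$ is the one given by the first row of $N_k$. The second row has dual norm at most $0.214+0.971\rho^k$, which is smaller in this range.

Each right side of (10), divided by $\theta^k$, is a convex function of $k$. So to cover $19\le k\le50$ it is enough to check the two endpoints. We have
$$\rho^{19}<0.2847,\qquad \rho^{50}<0.0367,\qquad \theta^{19}>0.8182,\qquad \theta^{50}>0.5899.$$
In each entry below, the left number is an upper bound for the right side of (10), and the right number is a lower bound for the target.

| $k$ | $f_k$ | $c_k$ | $h_k$ |
|---|---|---|---|
| 19 | $0.992<1.017$ | $0.817<0.818$ | $0.658<0.688$ |
| 50 | $0.722<0.733$ | $0.547<0.589$ | $0.4953<0.4961$ |

For $k>50$ the right sides of (10) decrease while the targets stay fixed. ∎

## 4. The Rudin–Shapiro pairs

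### Proof of Theorem 1

All correlations are now real, and $w_0(0)=(1,1,0)^T$. Both possible first steps of a path lead to $j_1=1$, so we may take the first letter to be $B$. By (5), for $n\ge1$ every $j$ with $w_n(j)\neq0$ corresponds to a composition $n=k_1+\cdots+k_d$ into positive parts such that
$$\alpha^{-n}\begin{pmatrix}C_n(-j)\\C_n(j)\end{pmatrix}=N_{k_d}\cdots N_{k_1}\mathbf 1. \tag{11}$$

**One part.** If $d=1$, the word is $A^{n-1}B$, and (4) gives $j=(2^n-(-1)^n)/3=-t_n$. The first coordinate of $M_n\mathbf 1$ is $(-1)^na_n$, because the two sequences obey the same recurrence and agree for $n=1,2,3$. Thus $C_n(t_n)=(-1)^na_n$, and (8) gives
$$|a_n\alpha^{-n}-\kappa|\le0.6541\,\rho^n. \tag{12}$$

Let $n\ge51$, so that $\rho^n<0.0343$. Then
$$\alpha^{-n}|C_n(t_n)|\ge0.6339-0.6541\cdot0.0343>0.611 .$$
The second coordinate of (8) gives
$$\alpha^{-n}|C_n(-t_n)|\le0.454\cdot0.634+1.486\cdot0.6541\cdot0.0343<0.33 .$$

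**At least two parts.** Let $d\ge2$ and $n\ge51$. Then $\sum_ik_i^*\ge51$. Indeed, if no part exceeds $50$, this sum is $n$. Otherwise one part contributes $50$ and another contributes at least $1$.

By Lemma 4 and $\theta^{51}<0.5838$, each coordinate of (11) has absolute value at most
$$h_{k_d}\,c_{k_{d-1}}\cdots c_{k_2}\,f_{k_1}\le0.841\cdot1.243\cdot\theta^{51}<0.6103 .$$

Hence $|C_n(s)|<|C_n(t_n)|=a_n$ for every $n\ge51$ and every $s\ne t_n$.

**The remaining cases.** Table 3 of [5] lists all peak shifts for $n\le50$. For each $39\le n\le50$ the only one is $t_n$, and $a_n>0$ by (12). For $n=38$ the only one is $-91625968979=t_{38}+2$, so $P_{38}>a_{38}$. This proves part 1 and the sharpness of its threshold.

By (2), $D_n(k)=C_{n-1}(2^{n-1}-k)$ for $k>0$. Also $2^{n-1}-t_{n-1}=(2^{n+1}+(-1)^n)/3$. This gives part 2 and its sharpness. The limits follow from (12). ∎

### Proof of Corollary 2

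We use the action on row vectors:
$$(a,b,c)A=(c,\ b-a,\ 2a+2b),\qquad(a,b,c)B=(b-a,\ c,\ 0). \tag{13}$$
Write a shift $0<s<2^n$ as $s=2^{n-1}\pm j$ with $0\le j<2^{n-1}$.

By (2), the periodic autocorrelation $D_n(s)+D_n(2^n-s)$ equals $(1,1,0)\,w_{n-1}(j)$. We have $(1,1,0)A=(0,0,4)$ and $(1,1,0)B=0$. So by (3) its peak is $4S_{n-2}=4P_{n-3}$. This reduction is due to Tarnu [6, Theorem 12].

The periodic crosscorrelation $C_n(s)+C_n(s-2^n)$ vanishes at $s=0$. At $s=2^{n-1}\pm j$ it equals $(\pm1,\mp1,2)\,w_{n-1}(j)$. Multiplying these two rows by all words of length two gives, up to sign, exactly the rows $0$, $(4,0,0)$, $(0,4,0)$ and $(0,0,8)$. So its peak is
$$\max(4P_{n-3},\,8S_{n-3})=\max(4P_{n-3},\,8P_{n-4}).$$

For $k\ge39$, (12) gives $0.58<a_k\alpha^{-k}<0.69$, and hence $a_{k+1}<2a_k$. Now apply Theorem 1. ∎

## 5. Arbitrary seeds

For a word $W$ of length $m$, put $\widehat W=\alpha^{-m}W$. Let $\tau=1/(1+\alpha)\approx0.376086$, $L=L_\alpha=(1,\tau,-\alpha)$ and $R=R_\alpha$. Define the row vectors
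$$g_1=(\tau,1),\qquad g_2=g_1N_2=(\tau/\alpha,\,1),\qquad g_3=g_1N_4=(3+\tau)\alpha^{-4}(-1,2).$$
Let $\mathcal F$ consist of the sixteen rows
$$L\qquad\text{and}\qquad g_i\pi\widehat A^{\,k}\quad(1\le i\le3,\ 0\le k\le4),$$
and let $\mathcal K$ be the convex hull of $\mathcal F\cup-\mathcal F$.

**Lemma 5.**

1. *$\mathcal K$ contains every real row $(a,b,c)$ with $|a|+|b|+|c|\le0.95$.*
2. *Every $(a,b,c)\in\mathcal K$ satisfies $|a|+|b|\le1+\tau$ and $|c|\le\alpha$.*
3. *$\mathcal K\widehat A\subseteq\mathcal K$ and $\mathcal K\widehat B\subseteq\mathcal K$.*

*Proof.* The rows $g_iN_k$, rounded to four places, are as follows.

| $k$ | $g_1N_k$ | $g_2N_k$ | $g_3N_k$ |
|---|---|---|---|
| 1 | $(0.3761,\ 0)$ | $(0.4661,\ 0)$ | $(0.8060,\ 0)$ |
| 2 | $g_2=(0.2267,\ 1)$ | $(0.2810,\ 0.8914)$ | $(0.4859,\ 0.3239)$ |
| 3 | $(-0.4661,\ 0.2733)$ | $(-0.3680,\ 0.3387)$ | $(0.0976,\ 0.5857)$ |
| 4 | $g_3=(-0.4457,\ 0.8914)$ | $(-0.4260,\ 0.8520)$ | $(-0.2942,\ 0.5885)$ |
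| 5 | $(-0.8060,\ -0.1401)$ | $(-0.7704,\ -0.0212)$ | $(-0.5321,\ 0.4966)$ |

For any row $g$ we have $g\pi\widehat A^{\,k-1}\widehat B=gN_k\pi$. If $gN_k=(p_k,q_k)$, then (13) shows that
$$g\pi\widehat A^{\,k}=(q_k,\ p_k,\ \alpha q_{k+1})\qquad(k\ge1).$$
So the table determines the rows of $\mathcal F$, and part 2 follows by inspection.

For part 1, we have
$$g_1\pi\widehat A^{\,2}\approx(1,\ 0.2267,\ 0.4534),\qquad g_1\pi\widehat A^{\,4}\approx(0.8914,\ -0.4457,\ -0.2325).$$
Solving a linear system gives
$$(1,0,0)=\beta_1L+\beta_2\,g_1\pi\widehat A^{\,2}+\beta_3\,g_1\pi\widehat A^{\,4},\qquad(\beta_1,\beta_2,\beta_3)\approx(0.102,\ 0.565,\ 0.373).$$
The coefficients are positive with sum less than $1.05$, so $(0.95,0,0)\in\mathcal K$. The segment from $g_2\pi$ to $g_3\pi$ passes through $(0,\,0.963\ldots,\,0)$, so $(0,0.95,0)\in\mathcal K$. Finally, $(0,0,\alpha)=g_1\pi\widehat A-(0,\tau,0)$ lies in $1.4\,\mathcal K$, so $(0,0,1)\in\mathcal K$. This proves part 1.

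For part 3, invariance under $\widehat A$ follows from $L\widehat A=-L$ and (6). For $\widehat B$ we have $L\widehat B=-g_1\pi$, so it remains to show that $g_iN_k\pi\in\mathcal K$ for the fifteen entries of the table. Two of the entries are $g_2$ and $g_3$, and ten are covered by part 1. The other three are
$$g_2N_2\approx0.891\,g_2+0.083\,(0.95,0),\qquad g_2N_4\approx0.956\,g_3,\qquad g_3N_5\approx0.557\,g_3-0.299\,(0.95,0).$$
These are exact linear relations whose coefficients have been rounded. In each one, the absolute values of the coefficients sum to less than $0.98$. ∎

### Proof of Theorem 3

**The constant $\Lambda$.** We have
$$g_1\pi=-L\widehat B,\qquad g_2\pi=g_1\pi\widehat A\widehat B,\qquad g_3\pi=g_1\pi\widehat A^{\,3}\widehat B.$$
So each member of $\mathcal F$ is $\pm L\widehat V$ for a word $V$ of length at most $9$. Since $L\widehat A=-L$, we may take the length to be exactly $9$. Conversely, $L\widehat V\in\mathcal K$ for every word $V$, by Lemma 5.

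By definition, $\Lambda=\gamma\alpha^{-9}\max_j|Lw_9(j)|$. Hence (3) and convexity give
$$\Lambda=\gamma\max_{|V|=9}\max_j|L\widehat Vw_0(j)|=\gamma\max_{\phi\in\mathcal F}\max_j|\phi\,w_0(j)|=\gamma\sup_{V}\max_j|L\widehat Vw_0(j)|. \tag{14}$$
The maximum over $\mathcal F$ equals the maximum over $\mathcal K$. Parts 1 and 2 of Lemma 5 therefore give
$$0.95\,\gamma\max(P_0,S_0)\le\Lambda\le\gamma\big((1+\tau)P_0+\alpha S_0\big).$$
These are the stated bounds, since $0.95\gamma>0.43$, $\gamma(1+\tau)=\kappa$ and $1+\tau=\alpha^2/2$. For the Rudin–Shapiro seed, $\gamma Lw_0(0)=\kappa$, so the upper bound is attained.

**A factorization estimate.** From here on, all implied constants are absolute. The set $\mathcal K$ is bounded, invariant and contains a neighbourhood of $0$. So the matrices $\widehat W$ are uniformly bounded. The lower bound for $\Lambda$ shows that $w_0(j)=O(\Lambda)$.

By Section 2, $P_n\alpha^{-n}$ is the maximum of $|\varepsilon\pi\widehat Ww_0(j)|$ over $\varepsilon\in\{(1,0),(0,1)\}$, words $W$ of length $n$, and $0\le j<\ell_0$. In particular $P_n=O(\Lambda\alpha^n)$. The two remaining assertions are therefore trivial for bounded $n$, and we may assume that $n$ exceeds a suitable absolute constant.

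By (7), $\widehat A^{\,k}=(-1)^k\gamma RL+O(\rho^k)$. If $W=UA^kV$, it follows that
$$|\varepsilon\pi\widehat Ww_0(j)|=|\varepsilon\pi\widehat UR|\cdot\gamma|L\widehat Vw_0(j)|+O(\Lambda\rho^k). \tag{15}$$

**Lower bound.** Take $U$ empty and $\varepsilon=(1,0)$. Choose $V$ of length $9$ and $j$ attaining the maximum in (14). Then (15) gives
$$P_n\alpha^{-n}\ge\Lambda\,(1-O(\rho^n)).$$
In particular, $P_n\alpha^{-n}\ge0.95\Lambda$ for large $n$.

**Upper bound and location.** Let $s$ be any peak shift. Choose a path ending at $|s|$, and let $\varepsilon$ select the coordinate corresponding to $s$. Write the word of the path as
$$W=A^{i_d}BA^{i_{d-1}}B\cdots BA^{i_0},\qquad d\ge0,\quad i_0,\ldots,i_d\ge0.$$

By (5), $\pi\widehat W=N_{i_d+1}\cdots N_{i_1+1}\,\pi\widehat A^{\,i_0}$. Lemma 4 gives $c_k\le\theta$ for all $k$, so $0.95\Lambda\le O(\theta^d\Lambda)$. Hence $d=O(1)$.

Now fix $m<d$ and apply (15) to the run $A^{i_m}$. The word $U$ to its left ends in $B$. By (5), $\pi\widehat UR$ is a nonempty product of matrices $N_k$ applied to $\pi R=u$. Lemma 4 and (9) give
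$$|\varepsilon\pi\widehat UR|\le0.841\cdot1.0752<0.91 .$$
With (14) and (15), this yields $0.95\Lambda\le0.91\Lambda+O(\Lambda\rho^{i_m})$. Hence $i_m=O(1)$.

It follows that $i_d=n-O(1)$. Apply (15) to the run $A^{i_d}$, with $U$ empty, to get
$$P_n\alpha^{-n}\le|\varepsilon u|\,\Lambda+O(\Lambda\rho^n).$$
Since $|\varepsilon u|\le1$, this completes the proof of the asymptotic formula.

Since $(0,1)u<0.46$, the same inequality forces $\varepsilon=(1,0)$ for large $n$, so that $s=-|s|$. The last $i_d$ steps of the path are $A$-steps, and (4) gives
$$|s+\ell_n/3|\le\ell_{n-i_d}=O(\ell_0).\qquad∎$$
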